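# Autoduality for curves with arbitrary singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a reduced connected projective curve in characteristic 0, and $J$ its generalized Jacobian. If the singularities of $C$ are planar, then $J$ is known to be dual to a moduli space of torsion-free sheaves on $C$. We show that no hypothesis on the singularities is needed once the sheaves are allowed to have torsion. Let $\mathcal M$ be the stack of all coherent sheaves on $C$ of fixed positive rank and fixed degree. We prove that $\operatorname{Pic}^0_{\mathcal M}=J$, that Mumford's formula for the cohomology of the Poincaré sheaf holds, and that the Fourier–Mukai transform is an equivalence from the complexes with proper support on $J$ to the perfect complexes of weight zero on $\mathcal M$. The first two results hold for nonreduced curves too.

## 1. Introduction

Fix a projective curve $C$ of arithmetic genus $g$ over an algebraically closed field $k$, and let $J$ be its generalized Jacobian. Suppose for the moment that $C$ is integral. Then $J$ is an open subscheme of the compactified Jacobian $\bar J$, which parameterizes the torsion-free sheaves of rank 1 and degree 0. Autoduality asserts that the invertible sheaves of degree 0 on $C$ correspond exactly to the algebraically trivial invertible sheaves on $\bar J$.

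Esteves, Gagné and Kleiman [7] proved autoduality for curves with double points. For curves with nodes and cusps, Esteves and Kleiman [8] extended it to an isomorphism of compactifications. Arinkin treated all planar singularities. In [2], he proved autoduality, computed the cohomology of the Poincaré sheaf, and showed that the Fourier–Mukai transform from $J$ to $\bar J$ is fully faithful. In [3], he extended this transform to an autoequivalence of the derived category of $\bar J$. Melo, Rapagnetta and Viviani [13] carried the theory over to reduced curves with planar singularities. For recent work on spectral curves, see Toda [19].

In all this work, the curves are locally planar. For any other integral curve, $\bar J$ is reducible [11], [18]. Is there an autoduality theorem for arbitrary singularities? Is there a Fourier–Mukai equivalence?

We answer both questions in characteristic 0, after enlarging the moduli space. Fix $r\ge1$ and $d$, and let $\mathcal M$ be the stack of *all* coherent sheaves on $C$ of rank $r$ and degree $d$. When $C$ is integral and $(r,d)=(1,0)$, the torsion-free sheaves form an open substack, which is a $\mathbf G_m$-gerbe over $\bar J$. The usual determinant of cohomology defines a Poincaré sheaf $\mathcal P$ on $\mathcal M\times J$.

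Now let $C$ be any Cohen–Macaulay curve with $H^0(\mathcal O_C)=k$. It may be reducible or nonreduced, it may have any embedding dimension, and it need not be smoothable. Theorems (3.2) and (3.5) assert that
$$J\xrightarrow{\ \sim\ }\operatorname{Pic}^0_{\mathcal M}\qquad\text{and}\qquad Rp_{J*}\mathcal P\simeq k(0)[-g].$$
The first isomorphism holds in families as well.

Call a perfect complex on $\mathcal M$ *weightless* if every one-parameter group of automorphisms of a sheaf acts trivially on the fiber of the complex at that sheaf. These complexes form a category $\mathbf D_0(\mathcal M)$. Let $\mathbf D_c(J)$ be the derived category of bounded coherent complexes on $J$ with proper support. Our main result, Theorem (5.1), asserts that $\mathcal P$ defines an equivalence
$$\mathbf D_c(J)\xrightarrow{\ \sim\ }\mathbf D_0(\mathcal M)$$
for every reduced connected curve $C$.

These theorems concern $\mathcal M$, which is neither separated nor quasi-compact. We do not prove that they survive restriction to $\bar J$ when $C$ is not locally planar, and we do not compactify the factor $J$.

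The proofs run as follows. In [8] and [3], the essential step is the computation of a direct image from a flag scheme or a Hilbert scheme, and this computation uses planarity. We use instead the stack $V_m$ of sheaves $F$ equipped with a generic isomorphism $\mathcal O_C(-mD)^{\oplus r}\to F$, where $D$ is an ample divisor. It has two maps,
$$\mathcal M\longleftarrow V_m\longrightarrow C^{(n)},$$
the second given by the cycle of the cokernel. Since $F$ may have torsion, every sheaf of length $n$ occurs as a cokernel, and every extension is allowed. As a result, the second map is a good quotient, whatever the singularities. As $m$ grows, the first map comes ever closer to being a vector bundle. Hence the cohomology of a weightless complex can be computed on the symmetric powers of $C$. For $\mathcal P$, the answer is a Koszul complex.

To prove that every weightless complex is a transform, we compare $C$ with its normalization $\tilde C$. The key is Lemma (4.2). It says that, once enough copies of the singular points are added to a cycle, the symmetric powers of $C$ and of $\tilde C$ differ exactly by the affine part of $J$. This lemma reduces the problem to Mukai's theorem [14] for the Jacobian of $\tilde C$.

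Some of the tools are old. For smooth curves, approximation by generic isomorphisms is due to Bifet, Ghione and Letizia [4], and Heinloth [10] computed the topological cohomology of $\mathcal M$. The invariant theory in Lemma (2.4) is that of Procesi [17] and Vaccarino [20], and the descent criterion used in Proposition (2.5) is that of Nevins [16]. Laumon [12] has a Fourier transform for $J$ too; there, the dual object is a 1-motive built from $J$ by Cartier duality.

All schemes are locally Noetherian and defined over $\mathbf Q$. Pullbacks, tensor products, duals and fibers of complexes are derived, and limits and colimits of complexes are homotopy limits and colimits. A projection onto $Y$ is denoted $p_Y$.

Section 2 relates $\mathcal M$ to the symmetric powers. Section 3 proves autoduality and computes the cohomology. Section 4 compares $C$ with $\tilde C$, and Section 5 proves the equivalence.

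## 2. Framed sheaves

(2.1) *The stack.* A *family of curves* $C/S$ is a flat projective map whose geometric fibers are Cohen–Macaulay of pure dimension 1, with $h^0(\mathcal O)=1$ and $h^1(\mathcal O)=g$.

Fix $r\ge1$ and $d$. A $T$-point of $\mathcal M$ is a $T$-flat coherent sheaf $F$ on $C\times_ST$ such that each fiber $F(t)$ is free of rank $r$ at the generic points of $C(t)$ and
$$\chi(F(t))=r(1-g)+d.$$
These conditions are open, so $\mathcal M$ is an algebraic stack, locally of finite type over $S$.

A perfect complex $E$ on $\mathcal M$ is *weightless* if, for every geometric point $F$ and every homomorphism $\mathbf G_m\to\operatorname{Aut}F$, the action of $\mathbf G_m$ on the cohomology of $E|_F$ is trivial. This property is preserved by tensor products, duals, cones and base change.

(2.2) *Symmetric powers.* The quotient $C^{(n)}:=C^n/\mathfrak S_n$ is flat and projective over $S$, and its formation commutes with base change.

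Given a module $N$, let $\Gamma^nN\subset N^{\otimes n}$ be the module of symmetric tensors. It is spanned by the powers $s^{\otimes n}$, and linear maps on it correspond to homogeneous polynomial maps of degree $n$ on $N$. If $S$ is affine, then $C^{(n)}$ is covered by the open sets $U^{(n)}=\operatorname{Spec}\Gamma^nA$, where $U=\operatorname{Spec}A$ is open in $C$.

An invertible sheaf $\mathcal L$ on $C$ yields an invertible sheaf $\mathcal L^{(n)}$ on $C^{(n)}$, whose module of sections over $U^{(n)}$ is $\Gamma^n\mathcal L(U)$. The Künneth formula gives
$$Rp_{S*}\mathcal L^{(n)}=\bigl((Rp_{S*}\mathcal L)^{\otimes n}\bigr)^{\mathfrak S_n}.\tag{2.2.1}$$

Let $\mathcal T$ be a $T$-flat sheaf on $C\times_ST$ whose fibers have length $n$. The rule $a^{\otimes n}\mapsto\det(a\mid\mathcal T)$ defines its *cycle* $[\mathcal T]\colon T\to C^{(n)}$; see [6, §6.3]. The cycle is additive in short exact sequences. If $\mathcal D$ denotes the determinant of cohomology, then
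$$[\mathcal T]^*\mathcal L^{(n)}=\mathcal D(\mathcal T\otimes\mathcal L)\otimes\mathcal D(\mathcal T)^{-1}.\tag{2.2.2}$$
Indeed, a generator of $\mathcal L$ near the support of $\mathcal T$ trivializes both sides. Multiplying it by a unit $a$ multiplies both trivializations by $\det(a\mid\mathcal T)$.

(2.3) *Framings.* Assume that $S$ is affine, and that $C/S$ has a very ample relative effective Cartier divisor $D$ of constant degree. Such a $D$ exists locally on $S$. For $m\gg0$, set
$$e:=r\deg D,\qquad n_m:=d+me,\qquad X_m:=C^{(n_m)},\qquad\mathcal I_m:=\mathcal O_C(-mD)^{\oplus r}.$$

Let $V_m$ be the stack of pairs $(F,s)$, where $F$ is a point of $\mathcal M$ and $s\colon\mathcal I_m\to F$ is bijective at the generic points of the fibers. As the fibers of $C/S$ have no embedded points, $s$ is injective on each fiber. So its cokernel is flat, of length $n_m$. Define
$$q_m\colon V_m\to\mathcal M,\quad(F,s)\mapsto F,\qquad\qquad h_m\colon V_m\to X_m,\quad(F,s)\mapsto[\operatorname{Cok}s].$$
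Every geometric point of $\mathcal M$ lies in the image of $q_m$ for $m\gg0$.

Restricting $s$ to $\mathcal I_{m+1}$ defines a map $V_m\to V_{m+1}$ over $\mathcal M$. By additivity, it covers the map
$$i\colon X_m\to X_{m+1},\qquad x\mapsto x+r[D],$$
where $[D]:=[\mathcal O_D]$.

**Lemma (2.4).** *Set $n:=n_m$, and let $U=\operatorname{Spec}A$ be open in $C$. Then there is an algebra $B$ of finite type over $S$ such that*
$$h_m^{-1}U^{(n)}=[\operatorname{Spec}B/\mathrm{GL}_n]\quad\text{and}\quad B^{\mathrm{GL}_n}=\Gamma^nA.$$
*Each geometric fiber of $h_m$ has a unique closed point, whose automorphism group is a product of general linear groups.*

**Proof.** Let $\operatorname{Spec}B_0$ be the scheme of representations of $A$ by $n\times n$ matrices. The sheaves of length $n$ supported in $U$ form the stack $[\operatorname{Spec}B_0/\mathrm{GL}_n]$, and the cycle gives a map $\Gamma^nA\to B_0^{\mathrm{GL}_n}$.

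This map is injective, because restricting to diagonal representations turns it into the inclusion $\Gamma^nA\subset A^{\otimes n}$. It is also surjective. Indeed, the invariants of tuples of matrices are generated by traces of words [17], and taking invariants is exact. So $B_0^{\mathrm{GL}_n}$ is generated by the traces of the elements $a\in A$. The trace of $a$ is the image of $\sum1\otimes\cdots\otimes a\otimes\cdots\otimes1$.

Let $\mathcal T$ be the universal sheaf of length $n$ over $\operatorname{Spec}B_0$. A pair $(F,s)$ with cokernel $\mathcal T$ is the same thing as an extension of $\mathcal T$ by $\mathcal I_m$. Locally on $\operatorname{Spec}B_0$, the sheaf $\mathcal T$ is killed by the ideal of a relative effective divisor $D'$. Hence, after any base change, $\mathcal T$ has no nonzero local maps to a locally free sheaf, and the map
$$\operatorname{Ext}^1(\mathcal T,\mathcal I_m)\to\operatorname{Ext}^1(\mathcal T,\mathcal I_m(D'))$$
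vanishes. So the extensions have no nontrivial automorphisms, and
$$\operatorname{Ext}^1(\mathcal T,\mathcal I_m)=\operatorname{Hom}\bigl(\mathcal T,\ \mathcal I_m(D')|_{D'}\bigr).$$

The functor on the right is cut out by linear equations in a vector bundle. Thus the extensions are parameterized by the spectrum of an algebra $B=\bigoplus_{j\ge0}B_j$, graded by scaling the extension class. The center of $\mathrm{GL}_n$ acts trivially on $B_0$ and scales the extension class. Therefore $B^{\mathrm{GL}_n}=B_0^{\mathrm{GL}_n}$.

Finally, take a point of a geometric fiber. Scale its extension class to 0, and degenerate its cokernel to the sum of its composition factors. The result depends only on the cycle. So it is the unique closed point of the fiber, and its automorphisms are those of a semisimple sheaf. ∎

**Proposition (2.5).** *In the setting of* (2.3), *let $E$ be a weightless complex on $\mathcal M$.*

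(1) *There is a unique perfect complex $E_m$ on $X_m$ with $h_m^*E_m=q_m^*E$. Its formation commutes with base change, and $i^*E_{m+1}=E_m$.*

(2) *Pullback induces an isomorphism $R\Gamma(\mathcal M,E)\simeq\lim_mR\Gamma(X_m,E_m)$.*

**Proof.** Set $h:=h_m$ and $E':=q_m^*E$. By Lemma (2.4), $h$ is a good quotient. So $h$ is closed, $h_*$ is exact and preserves coherence, and $h_*\mathcal O=\mathcal O$; these properties persist after base change [1]. By the projection formula, $h^*$ is fully faithful on perfect complexes. Hence all of (1) follows if $h_*E'$ is perfect and $h^*h_*E'\to E'$ is an isomorphism.

To check this, make a flat base change, replacing $X_m$ by the spectrum of a local ring with algebraically closed residue field. Then the stack has a unique closed point $v$, and $v$ lies in every nonempty closed substack. Its automorphism group is generated by one-parameter subgroups, so acts trivially on $H^\bullet(E'|_v)$.

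We show that $E'$ is an iterated extension of shifts of $\mathcal O$, by induction on $\dim H^\bullet(E'|_v)$. If this dimension is 0, then the support of $E'$ misses $v$, so $E'=0$. Otherwise, take the largest $j$ with $H^j(E'|_v)\ne0$. By Nakayama's lemma, $\mathcal H^j(E')$ is the top cohomology sheaf, and its ordinary fiber at $v$ is $H^j(E'|_v)$. Since taking sections is exact and the action is trivial, a basis of this fiber lifts to a map $\mathcal O^{\oplus a}[-j]\to E'$. The induction hypothesis applies to the cone. Thus (1) holds.

For (2), let $\mathcal U_j\subset\mathcal M$ be the open substack where $F(jD)$ is globally generated and has no $H^1$. The $\mathcal U_j$ are quasi-compact, they increase with $j$, and they cover $\mathcal M$. By (1), we have $R\Gamma(X_m,E_m)=R\Gamma(V_m,q_m^*E)$. Since limits commute with each other, it suffices to prove, for each $j$, that
$$R\Gamma(\mathcal U_j,E)\simeq\lim_mR\Gamma(q_m^{-1}\mathcal U_j,\ q_m^*E).\tag{2.5.1}$$

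Take $c>0$ and $m\ge j+c$. The spaces $\operatorname{Hom}(\mathcal I_m,F)$ form a vector bundle $\mathbf H$ over $\mathcal U_j$, and $q_m^{-1}\mathcal U_j$ is open in $\mathbf H$. Its complement $Z$ has codimension at least $c$ in every fiber. Indeed, fix $F$ and a component of the curve. On that component, choose $c$ points where $F$ is locally free of rank $r$. The values of $s$ at these points can be prescribed arbitrarily. If $s$ is not generically bijective on the component, then all $c$ of their determinants vanish.

By [9, IV, 6.3.1], the pullback to $\mathbf H$ of any coherent sheaf on $\mathcal U_j$ has depth at least $c$ along $Z$. So, if $E|\mathcal U_j$ lies in degrees $\ge a$, then removing $Z$ does not change the cohomology of the pullback of $E$ in degrees less than $a+c-1$. On the other hand,
$$R\Gamma(\mathbf H,E)=\bigoplus_{b\ge0}R\Gamma(\mathcal U_j,\ E\otimes\operatorname{Sym}^b\mathbf H^\vee).$$
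The scalar automorphisms of $F$ act on the $b$th coefficient complex with weight $-b$. So only the term with $b=0$ is nonzero. Letting $c$ grow gives (2.5.1). ∎

## 3. Autoduality

(3.1) *The Poincaré sheaf.* Let $C/S$ be a family of curves, and set $J:=\operatorname{Pic}^0_{C/S}$. Then $J$ is a smooth algebraic space of relative dimension $g$, and is a scheme if $S$ is the spectrum of a field. It parameterizes the invertible sheaves of degree 0 on every component of every geometric fiber; see [5, 8.3/1, 8.4/2, 9.2/13].

Given such a sheaf $\mathcal L$ on $C$, let $\mathcal F$ be the universal sheaf on $C\times_S\mathcal M$, and set
$$P(\mathcal L):=\mathcal D(\mathcal F\otimes\mathcal L)\otimes\mathcal D(\mathcal F)^{-1}\otimes\mathcal D(\mathcal L)^{-r}\otimes\mathcal D(\mathcal O_C)^{r}.$$
This invertible sheaf is weightless. Indeed, an action of $\mathbf G_m$ on $F$ is a grading $F=\bigoplus F_w$. The resulting weight is $\sum w\bigl(\chi(F_w\otimes\mathcal L)-\chi(F_w)\bigr)$, which is 0.

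In the setting of (2.3), let $\mathcal N$ be the pullback of $\mathcal L^{(e)}$ under $r[D]\colon S\to C^{(e)}$. The additivity of $\mathcal D$ and Formula (2.2.2) give
$$P(\mathcal L)_m=\mathcal L^{(n_m)}\otimes\mathcal N^{-m}.\tag{3.1.1}$$
The isomorphism $i^*P(\mathcal L)_{m+1}=P(\mathcal L)_m$ of Proposition (2.5) differs from the evident one by a unit on $X_m$, so by a unit on $S$. Rescaling (3.1.1) one $m$ at a time, we make the two agree.

An invertible sheaf on a geometric fiber of $\mathcal M/S$ is *algebraically trivial* if it and $\mathcal O$ belong to one family, parameterized by a connected scheme of finite type. Consider the functor of classes of invertible sheaves on $\mathcal M\times_ST$ that are algebraically trivial on every geometric fiber. Let $\operatorname{Pic}^0_{\mathcal M/S}$ be the associated fppf sheaf.

**Theorem (3.2).** *For every family of curves $C/S$, the rule $\mathcal L\mapsto P(\mathcal L)$ defines an isomorphism of groups $J\simeq\operatorname{Pic}^0_{\mathcal M/S}$.*

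**Proof.** The assertion is local in the fppf topology. So assume we are in the setting of (2.3), and that $C/S$ has a section $\sigma$. Throughout, work modulo invertible sheaves pulled back from the base.

First we show that $\mathcal L\mapsto\mathcal L^{(n)}$ identifies $J$ with the functor of fiberwise algebraically trivial sheaves on $C^{(n)}$. Define $\alpha\colon C\to C^{(n)}$ by $x\mapsto x+(n-1)\sigma$. Then $\alpha^*$ is a left inverse. By (2.2.1), on each fiber, $\alpha^*$ is bijective on $H^0(\mathcal O)$ and on $H^1(\mathcal O)$. So the kernel of $\alpha^*$ on the Picard spaces is unramified over $S$, and its zero section is open.

On a geometric fiber, $\operatorname{Pic}^0$ of $C^{(n)}$ is the product of $J$ and a connected subgroup of this kernel; hence it is $J$. Thus a fiberwise algebraically trivial sheaf in the kernel lies in the zero section pointwise. Since the zero section is open, the sheaf is trivial. This proves the identification.

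By (3.1.1), our map is therefore injective. To prove it is surjective, replace $S$ by a test scheme, and let $\mathcal G$ be a fiberwise algebraically trivial invertible sheaf on $\mathcal M$. Weights are constant in connected families, so $\mathcal G$ is weightless. Apply Proposition (2.5) to $\mathcal G$, and to the families that join its fibers to $\mathcal O$. It shows that each $\mathcal G_m$ is invertible and fiberwise algebraically trivial. So $\mathcal G_m=\mathcal L^{(n_m)}$ for some $\mathcal L$. Since $i^*\mathcal G_{m+1}=\mathcal G_m$, the class of $\mathcal L$ in $J$ is independent of $m$.

Replace $\mathcal G$ by $\mathcal G\otimes P(\mathcal L)^{-1}$. Then each $\mathcal G_m$ comes from $S$. So the $H^0(X_m,\mathcal G_m)$ form a constant system of invertible modules. By Proposition (2.5)(2), their common value is $H^0(\mathcal M,\mathcal G)$. This module generates $\mathcal G$ on the image of every $q_m$, hence everywhere. Thus $\mathcal G$ comes from $S$, and surjectivity holds.

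Finally, the inverse map $\mathcal G\mapsto\alpha^*\mathcal G_m$ is a homomorphism. ∎

Suppose the fibers are integral and $(r,d)=(1,0)$. Then any Abel map pulls $P(\mathcal L)$ back to $\mathcal L^{-1}$, by the computation in [7, Prop. 2.2]. So pullback under the Abel map is an isomorphism $\operatorname{Pic}^0_{\mathcal M/S}\simeq J$, and is the same for every Abel map.

(3.3) *The transforms.* From here on, $S=\operatorname{Spec}k$ with $k$ algebraically closed. Let $\mathcal L$ be the universal sheaf on $C\times J$, rigidified at a point of $C$, and set $\mathcal P:=P(\mathcal L)$. For $K\in\mathbf D_c(J)$, set
$$\Phi(K):=Rp_{\mathcal M*}(\mathcal P\otimes p_J^*K).$$
Since $K$ is perfect with proper support, $\Phi(K)$ is perfect, and its formation commutes with base change. It is weightless because $\mathcal P$ is. For the skyscraper sheaf $k(L)$ at a point $L\in J(k)$, we have $\Phi(k(L))=P(L)$.

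For $E\in\mathbf D_0(\mathcal M)$, set
$$\Psi_m(E):=\bigl(Rp_{J*}(E_m^\vee\otimes\mathcal P_m)\bigr)^\vee\qquad\text{and}\qquad\Psi(E):=\operatorname*{colim}_m\Psi_m(E).$$
The transition maps are the transposes of the pullbacks under $i$. Each $\Psi_m(E)$ is a perfect complex on $J$, but a priori $\Psi(E)$ is only quasi-coherent. Proposition (2.5), applied to $E^\vee\otimes\Phi(K)$, gives natural isomorphisms
$$R\operatorname{Hom}(E,\Phi(K))=\lim_mR\operatorname{Hom}(\Psi_m(E),K)=R\operatorname{Hom}(\Psi(E),K).\tag{3.3.1}$$
By (3.1.1), the complex $\Psi(E\otimes P(L))$ is the translate of $\Psi(E)$ by $L$.

**Lemma (3.4).** *We have $\Psi(\mathcal O_{\mathcal M})\simeq k(0)$.*

**Proof.** Work over an affine open set $T\subset J$ on which $\mathcal N$ is trivial. Choose a sufficiently ample effective divisor $D'$ disjoint from $D$. Then $Rp_{T*}\mathcal L$ is represented by the complex of vector bundles
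$$K^0:=p_{T*}\mathcal L(D')\longrightarrow K^1:=p_{T*}\bigl(\mathcal L(D')|_{D'}\bigr).$$
By (2.2.1), $\Psi_m(\mathcal O)$ is the part of degree $n_m$ of the Koszul algebra
$$\operatorname{Sym}(K^{0\vee})\otimes\textstyle\bigwedge(K^{1\vee}).$$

Pullback under the addition map $X_m\times C^{(e)}\to X_{m+1}$ is an inclusion of invariants, so its transpose is multiplication in this algebra. Hence the transition map is multiplication by the form $\eta\in\operatorname{Sym}^e(K^{0\vee})$ that evaluates $s^{\otimes e}$ at $r[D]$. Explicitly, $\eta(s)$ is the $r$th power of the norm of $s|_D$. It is a unit exactly when $s$ generates $\mathcal L$ along $D$.

Let $Y$ be the open set $\eta\ne0$ in the bundle of lines in $K^0$; it is affine. Passing to the colimit inverts $\eta$. So $\Psi(\mathcal O)$ is the direct image of the Koszul complex of the tautological section of $K^1(1)$ on $Y$, twisted by $\mathcal O(d)$.

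The zero scheme of that section parameterizes, up to scalars, the sections $s$ of $\mathcal L$ that generate $\mathcal L$ along $D$. Since $D$ meets every component of $C$, such an $s$ is injective on each fiber. Its cokernel has length $\chi(\mathcal L(t))-\chi(\mathcal O_C)=0$, so $s$ is a trivialization. Therefore the zero scheme maps isomorphically onto $T\cap\{0\}$.

Finally, $Y$ is smooth of dimension
$$g+\operatorname{rk}K^0-1=\operatorname{rk}K^1.$$
So the section is regular, and the Koszul complex resolves the structure sheaf of its zero scheme. ∎

**Theorem (3.5).** *Let $C$ be a projective Cohen–Macaulay curve over $k$ with $H^0(\mathcal O_C)=k$. Then $Rp_{J*}\mathcal P\simeq k(0)[-g]$. Moreover, $H^\bullet(\mathcal M,P(L))=0$ for every nontrivial $L\in J(k)$, and*
$$H^\bullet(\mathcal M,\mathcal O_{\mathcal M})\simeq\textstyle\bigwedge^\bullet H^1(C,\mathcal O_C).$$

**Proof.** Apply Proposition (2.5) over the affine open subsets of $J$. It gives
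$$Rp_{J*}\mathcal P=\lim_m\Psi_m(\mathcal O)^\vee=R\mathcal Hom(\Psi(\mathcal O),\mathcal O_J).$$
Since $J$ is smooth of dimension $g$, Lemma (3.4) yields the first assertion. The lemma and (3.3.1) also give
$$H^\bullet(\mathcal M,P(L))=\operatorname{Ext}^\bullet_J(k(0),k(L)).$$
The other assertions follow, as the tangent space of $J$ at 0 is $H^1(C,\mathcal O_C)$. ∎

## 4. Normalization

(4.1) *The setup.* Assume $C$ is reduced and connected. Let $\nu\colon\tilde C\to C$ be the normalization, and choose $D$ so that its support contains every singular point. Set $\tilde J:=\operatorname{Pic}^0_{\tilde C}$. Pullback gives a surjection $\rho\colon J\to\tilde J$. Its kernel $G$ is a product of copies of $\mathbf G_m$ and $\mathbf G_a$ [5, §9.2]. In particular, $\rho$ is flat and affine, and $\operatorname{Pic}(G)=0$. Let $H$ be the torus $H^0(\tilde C,\mathcal O^*)$.

Fix a multidegree $\underline d$ on $\tilde C$ of total degree $d$. For $m\gg0$, let $\tilde X_m$ be the variety of effective divisors $Z$ on $\tilde C$ such that $Z-mr\,\nu^*D$ has multidegree $\underline d$. There are two maps,
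$$\nu_m\colon\tilde X_m\to X_m,\quad Z\mapsto\nu_*Z,\qquad\qquad a_m\colon\tilde X_m\to\operatorname{Pic}^{\underline d}_{\tilde C},\quad Z\mapsto\mathcal O(Z-mr\,\nu^*D).$$
The first is finite, and the second is a product of projective bundles. Both are compatible with the map $\tilde X_m\to\tilde X_{m+1}$ that adds $r\,\nu^*D$. For $l\ge m$, let $\mathcal B_{m,l}$ be the ordinary, underived, pullback to $X_m$ of $\nu_{l*}\mathcal O_{\tilde X_l}$.

Fix a trivialization of the pullback of $\mathcal L$ to $\tilde C\times G$. It makes $\mathcal L|(C\times G)$ a family of subsheaves $L_\gamma\subset\nu_*\mathcal O_{\tilde C}$, indexed by $\gamma\in G$. It also trivializes $\mathcal N$ on $G$, and the pullback of $\mathcal P_l$ to $\tilde X_l\times G$. By adjunction and pullback to $X_m$, we obtain maps
$$\iota_{m,l}\colon\mathcal P_m|(X_m\times G)\longrightarrow\mathcal B_{m,l}\boxtimes\mathcal O_G.$$
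They are compatible with changes of $m$ and of $l$.

**Lemma (4.2).** *Let $\mathcal G$ be a quasi-coherent sheaf on $X_m$, and $p\colon X_m\times G\to X_m$ the projection. Then the $\iota_{m,l}$ induce an isomorphism*
$$\operatorname*{colim}_l\mathcal Hom(\mathcal B_{m,l},\mathcal G)\xrightarrow{\ \sim\ }p_*\mathcal Hom(\mathcal P_m,\ p^*\mathcal G).$$

**Proof.** Set $n:=n_m$. Let $U=\operatorname{Spec}A$ be an open set containing $D$; the corresponding sets $U^{(n)}$ cover $X_m$. Say $\nu^{-1}U=\operatorname{Spec}\tilde A$, and set $M:=\mathcal G(U^{(n)})$. Write $r\,\nu^*D=\sum e_xx$, and set
$$\eta(s):=\prod s(x)^{e_x}\quad\text{for }s\in\tilde A,\qquad\qquad\tilde A^\circ:=\{s\in\tilde A\mid\eta(s)\ne0\}.$$
Let $\lambda$ be the character of $H$ given by the multidegree of the divisors in $\tilde X_m$.

A map $\mathcal B_{m,m+j}\to\mathcal G$ over $U^{(n)}$ amounts to a polynomial map $\phi\colon\tilde A\to M$ such that
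$$\phi(ts)=\lambda(t)\eta(t)^j\phi(s)\quad\text{and}\quad\phi(as)=\eta(a)^j\,a^{\otimes n}\phi(s)$$
for $t\in H$ and $a\in A$. The first equation fixes the multidegree, and the second expresses linearity over $\Gamma^{n+je}A$. Raising $j$ by 1 multiplies $\phi$ by $\eta$. Set $f:=\phi/\eta^j$. Then the sections of the colimit are the functions $f\colon\tilde A^\circ\to M$ with these three properties:

* (a) $f(ts)=\lambda(t)f(s)$ for $t\in H$;
* (b) $f(as)=a^{\otimes n}f(s)$ for $a\in A\cap\tilde A^\circ$;
* (c) $\eta^jf$ extends to a polynomial map on $\tilde A$ for some $j$.

A section $\psi$ of the target is an algebraic family of $\Gamma^nA$-linear maps $\psi_\gamma\colon\Gamma^nL_\gamma(U)\to M$. Since $G$ is reduced, $\psi$ is determined by its members with $\gamma\in G(k)$. The image $\psi$ of $f$ is characterized by
$$\psi_\gamma(s^{\otimes n})=f(s)\quad\text{for }s\in L_\gamma(U)\cap\tilde A^\circ.\tag{4.2.1}$$

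Choose $b>0$ so large that $\mathfrak c:=\nu_*\mathcal O_{\tilde C}(-b\,\nu^*D)$ lies in $\mathcal O_C$. Then $\tilde A^\circ$ consists of the elements that are units modulo $\mathfrak c$. For $s\in\tilde A^\circ$, let $L(s)\subset\nu_*\mathcal O_{\tilde C}$ be the preimage of $(\mathcal O_C/\mathfrak c)\,s$. This sheaf is invertible, and its pullback to $\tilde C$ is trivial. Hence
$$L(s)=tL_\gamma,$$
where $\gamma\in G(k)$ is unique, and $t\in H$ is unique up to a scalar. By (a) and (4.2.1),
$$f(s)=\lambda(t)\,\psi_\gamma\bigl((t^{-1}s)^{\otimes n}\bigr).\tag{4.2.2}$$
Thus our map is injective.

Conversely, given $\psi$, define $f$ by (4.2.2). This is legitimate because $\lambda$ has total degree $n$. Properties (a) and (b) hold, since $L(ts)=tL(s)$ and $L(as)=L(s)$. Equation (4.2.1) holds too, since $L(s)=L_\gamma$ for the elements $s$ in it. It remains to prove (c), with a single exponent $j$ for the whole infinite-dimensional space $\tilde A$.

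Write $\tilde A=W\oplus\mathfrak c(U)$ with $W$ finite dimensional, and set $W^\circ:=W\cap\tilde A^\circ$. Then $k[W^\circ]=k[W][1/\eta]$. Let $w\in\tilde A\otimes k[W^\circ]$ be the tautological element. The family $L(w)$ defines a morphism $\gamma\colon W^\circ\to G$. As $\operatorname{Pic}(W^\circ)=0$, we have $L(w)=tL_\gamma$ for some morphism $t\colon W^\circ\to H$.

Set $N:=Aw+\mathfrak c(U)$; it is a finitely generated $A$-module of sections of $L(w)$. Pulling $\psi$ back to $W^\circ$ gives a $\Gamma^nA$-linear map
$$\theta\colon\Gamma^nN\to M\otimes k[W^\circ],\qquad s^{\otimes n}\mapsto\lambda(t)\,\psi_\gamma\bigl((t^{-1}s)^{\otimes n}\bigr),$$
where $\Gamma^nN$ is formed over $k$.

The module $N^{\otimes n}$ is finite over $A^{\otimes n}$, and $A^{\otimes n}$ is finite over the Noetherian ring $\Gamma^nA$. So $\Gamma^nN$ is finitely generated. Hence the image of $\theta$ lies in $M\otimes\eta^{-j}k[W]$ for some $j$. For $c\in\mathfrak c(U)$, the element $\theta((w+c)^{\otimes n})$ is the function $f(w+c)$ on $W^\circ$, and $\eta(w+c)=\eta(w)$. Therefore $\eta^jf$ is polynomial in $w$ and $c$ together. Thus (c) holds. ∎

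**Lemma (4.3).** *Let $E\in\mathbf D_0(\mathcal M)$. Then there is a perfect complex $E^{\underline d}$ on $\operatorname{Pic}^{\underline d}_{\tilde C}$ with compatible isomorphisms $\nu_m^*E_m\simeq a_m^*E^{\underline d}$ for all $m\gg0$.*

**Proof.** Let $\Pi$ be a closed fiber of $a_m$, and $\mathcal Z\subset\tilde C\times\Pi$ the universal divisor. Since $D$ contains the singular points, there are an $l>m$ and a sheaf $T_0$ of finite length such that
$$[\nu_*\mathcal O_{\tilde C}/\mathcal O_C]+[T_0]=(l-m)\,r[D].$$
On $C\times\Pi$, form the sheaf
$$F:=\bigl(\nu_*\mathcal O(\mathcal Z)\oplus\mathcal O^{\oplus(r-1)}\bigr)(-lD)\ \oplus\ T_0.$$
Together with the natural inclusion of $\mathcal I_l$, it defines a map $\Pi\to V_l$. The composition of this map with $h_l$ is $Z\mapsto\nu_*Z+(l-m)r[D]$. Hence $\nu_m^*E_m|\Pi$ is the pullback of $E$ under the map $\Pi\to\mathcal M$ defined by $F$.

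On each component of $\tilde C\times\Pi$, the sheaf $\mathcal O(\mathcal Z)$ is the external product of two invertible sheaves. So $F$ is the twist of a constant family by an $H$-torsor, and $\Pi\to\mathcal M$ factors through the classifying stack $BH$. As $E$ is weightless, its pullback to $BH$ is a sum of shifts of the trivial representation. Thus $\nu_m^*E_m|\Pi$ is a sum of shifts of $\mathcal O_\Pi$.

Set $E^{\underline d}:=Ra_{m*}\nu_m^*E_m$. By base change, the map $a_m^*E^{\underline d}\to\nu_m^*E_m$ is an isomorphism on every closed fiber, so it is an isomorphism. Since $a_m^*$ is fully faithful and $i^*E_{m+1}=E_m$, the complex $E^{\underline d}$ is independent of $m$. ∎

**Proposition (4.4).** *There are a Poincaré sheaf $\tilde{\mathcal P}$ on $\operatorname{Pic}^{\underline d}_{\tilde C}\times\tilde J$ and an invertible sheaf $\mathcal N'$ on $J$ such that, for every $E\in\mathbf D_0(\mathcal M)$,*
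$$\rho_*\bigl(\Psi(E)\otimes\mathcal N'\bigr)\simeq\Bigl(Rp_{\tilde J*}\bigl((E^{\underline d})^\vee\otimes\tilde{\mathcal P}\bigr)\Bigr)^\vee.$$

**Proof.** Apply Formula (3.1.1) to a universal sheaf on $\tilde C\times\tilde J$. By the classical autoduality of Jacobians, the resulting sheaves on $\tilde X_m\times\tilde J$ are the pullbacks of a single Poincaré sheaf $\tilde{\mathcal P}$. On each component of $\tilde C\times J$, the pullbacks of the two universal sheaves differ by an invertible sheaf from $J$. Hence there are compatible isomorphisms
$$(\nu_m\times1)^*\mathcal P_m\simeq(a_m\times\rho)^*\tilde{\mathcal P}\otimes\mathcal N',$$
where $\mathcal N'$ depends on $\underline d$ but not on $m$.

Denote the right side of the asserted formula by $\tilde\Psi$. By Lemma (4.3) and the projection formula, $\tilde\Psi$ can be computed on any $\tilde X_m$ with $m\gg0$. So the transpose of pullback under $\nu_m$ is a map $\rho^*\tilde\Psi\to\Psi_m(E)\otimes\mathcal N'$. These maps are compatible, and yield a map
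$$u\colon\tilde\Psi\to\rho_*\bigl(\Psi(E)\otimes\mathcal N'\bigr).$$

A quasi-coherent complex on a Noetherian scheme vanishes if its fibers at all points do [15, Lem. 2.12]. So it suffices to prove that $u$ is an isomorphism on every geometric fiber. Our constructions commute with extending $k$, so we may take the point to be $\rho(L)$ with $L\in J(k)$. Replacing $E$ by $E\otimes P(L)^{-1}$ translates both sides, so we may take the point to be 0. The fiber of $\rho$ is then $G$, on which $\mathcal N'$ is trivial.

For $m\le l$, let $Q_{m,l}$ be the $k$-linear dual of $R\Gamma(X_m,E_m^\vee\otimes\mathcal B_{m,l})$. These complexes form a direct system in both indices. Transposing the maps induced by the $\iota_{m,l}$ gives compatible maps
$$u_{m,l}\colon Q_{m,l}\to R\Gamma\bigl(G,\ \Psi_m(E)|G\bigr).$$
By base change, the fiber of $u$ at 0 is $\operatorname{colim}_mu_{m,m}$. The pairs $(m,m)$ are cofinal. Hence it suffices to fix $m$ and prove that $\operatorname{colim}_lu_{m,l}$ is an isomorphism.

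Let $\omega$ be the dualizing complex of $X_m$, represented by a bounded complex of injective quasi-coherent sheaves. By Serre duality on $X_m$, the map $u_{m,l}$ is obtained by applying $R\Gamma(X_m,E_m\otimes-)$ to the map
$$\mathcal Hom(\mathcal B_{m,l},\omega)\to p_*\mathcal Hom(\mathcal P_m,\ p^*\omega)$$
induced by $\iota_{m,l}$. By Lemma (4.2), applied to each term of $\omega$, the colimit of the latter maps is an isomorphism. Since cohomology on $X_m$ commutes with filtered colimits, the assertion follows. ∎

## 5. Equivalence

**Theorem (5.1).** *Let $C$ be a reduced connected projective curve, with arbitrary singularities, over an algebraically closed field of characteristic 0. Then, for every $r\ge1$ and every $d$, the functor*
$$\Phi\colon\mathbf D_c(J)\to\mathbf D_0(\mathcal M)$$
*is an equivalence, with quasi-inverse $\Psi$.*

**Proof.** First, $\Psi$ takes values in $\mathbf D_c(J)$. Indeed, let $E\in\mathbf D_0(\mathcal M)$. By Proposition (4.4), the complex $\rho_*(\Psi(E)\otimes\mathcal N')$ is bounded and coherent. Since $\rho$ is affine, $\Psi(E)$ is bounded and coherent too, and its support is finite over $\tilde J$, so proper. By (3.3.1), $\Psi$ is therefore a left adjoint of $\Phi$.

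Second, $\Phi$ is fully faithful. Let $L\in J(k)$ and $K\in\mathbf D_c(J)$. By Lemma (3.4) and translation, $\Psi\Phi(k(L))\simeq k(L)$. The counit $\Psi\Phi(k(L))\to k(L)$ is nonzero, as it corresponds to the identity of $P(L)$. So it is an isomorphism. Hence $\Phi$ induces an isomorphism on $R\operatorname{Hom}(k(L),K)$.

Since $K$ has proper support and $\omega_J$ is trivial, Serre duality gives a natural isomorphism
$$\Phi(K)^\vee\simeq Rp_{\mathcal M*}\bigl(\mathcal P^{-1}\otimes p_J^*K^\vee\bigr)[g].$$
By Theorem (3.2), $\mathcal P^{-1}$ is the pullback of $\mathcal P$ under inversion on $J$, up to an invertible sheaf from $J$. Thus $\Phi(K)^\vee\simeq\Phi(\delta K)$ naturally in $K$, where $\delta$ is an anti-equivalence of $\mathbf D_c(J)$ that permutes the sheaves $k(L)$. Consequently, $\Phi$ induces an isomorphism on $R\operatorname{Hom}(K,k(L))$ as well.

By adjunction, the cone $K'$ of the counit $\Psi\Phi(K)\to K$ satisfies $R\operatorname{Hom}(K',k(L))=0$ for every $L$. As $K'$ is bounded and coherent, $K'=0$. So $\Phi$ is fully faithful.

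Third, if $\Psi(E)=0$, then $E=0$. Indeed, Mukai's theorem [14, Thm. 2.2] says that the transform defined by the Poincaré sheaf of an Abelian variety is an equivalence. So Proposition (4.4) gives $E^{\underline d}=0$ for every multidegree $\underline d$ of total degree $d$.

Let $x$ be a closed point of some $X_m$. Then $x=\nu_*Z$ for an effective divisor $Z$ on $\tilde C$. Take $\underline d$ to be the multidegree of $Z-mr\,\nu^*D$. For $l\gg0$, the image of $x$ in $X_l$ lies in $\nu_l(\tilde X_l)$. By Lemma (4.3), the fiber of $E_l$ vanishes there, so the fiber of $E_m$ vanishes at $x$. Thus every $E_m$ is 0. Since the images of the $q_m$ cover $\mathcal M$, we get $E=0$.

Finally, let $E$ be any weightless complex, and let $E'$ be the cone of the unit $E\to\Phi\Psi(E)$. Then $E'$ is weightless. Since $\Phi$ is fully faithful, $\Psi(E')=0$. Hence $E'=0$, and $E\simeq\Phi\Psi(E)$. ∎

**Remark (5.2).** By the theorem, $\mathbf D_0(\mathcal M)$ is independent of the rank and the degree. If every component of $C$ is rational, then $J$ is affine. In that case, every weightless complex on $\mathcal M$ is an iterated extension of shifts of the sheaves $P(L)$.

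Suppose $C$ is integral with planar singularities, and $(r,d)=(1,0)$. Then $\Phi$, followed by restriction to $\bar J$, is the transform that Arinkin proved fully faithful in [2]. So restriction embeds $\mathbf D_0(\mathcal M)$ fully faithfully in the derived category of $\bar J$. For such a curve, discarding the sheaves with torsion does not change the cohomology of any weightless complex.

## References

[1] J. Alper, Good moduli spaces for Artin stacks, *Ann. Inst. Fourier* **63** (2013), 2349–2402.

[2] D. Arinkin, Cohomology of line bundles on compactified Jacobians, *Math. Res. Lett.* **18** (2011), 1215–1226.

[3] D. Arinkin, Autoduality of compactified Jacobians for curves with plane singularities, *J. Algebraic Geom.* **22** (2013), 363–388.

[4] E. Bifet, F. Ghione, and M. Letizia, On the Abel–Jacobi map for divisors of higher rank on a curve, *Math. Ann.* **299** (1994), 641–672.

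[5] S. Bosch, W. Lütkebohmert, and M. Raynaud, *Néron models*, Springer, 1990.

[6] P. Deligne, Cohomologie à supports propres, SGA 4, Exp. XVII, Springer LNM **305** (1973), 250–480.

[7] E. Esteves, M. Gagné, and S. Kleiman, Autoduality of the compactified Jacobian, *J. London Math. Soc. (2)* **65** (2002), 591–610.

[8] E. Esteves and S. Kleiman, The compactified Picard scheme of the compactified Jacobian, *Adv. Math.* **198** (2005), 484–503.

[9] A. Grothendieck and J. Dieudonné, Éléments de géométrie algébrique IV₂, *Publ. Math. IHÉS* **24** (1965).

[10] J. Heinloth, Cohomology of the moduli stack of coherent sheaves on a curve, in "Geometry and Arithmetic," Eur. Math. Soc., 2012, pp. 165–171.

[11] S. Kleiman and H. Kleppe, Reducibility of the compactified Jacobian, *Compositio Math.* **43** (1981), 277–280.

[12] G. Laumon, Transformation de Fourier généralisée, arXiv:alg-geom/9603004.

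[13] M. Melo, A. Rapagnetta, and F. Viviani, Fourier–Mukai and autoduality for compactified Jacobians I, *J. Reine Angew. Math.* **755** (2019), 1–65; II, *Geom. Topol.* **23** (2019), 2335–2395.

[14] S. Mukai, Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves, *Nagoya Math. J.* **81** (1981), 153–175.

[15] A. Neeman, The chromatic tower for $D(R)$, *Topology* **31** (1992), 519–532.

[16] T. Nevins, Descent of coherent sheaves and complexes to geometric invariant theory quotients, *J. Algebra* **320** (2008), 2481–2495.

[17] C. Procesi, The invariant theory of $n\times n$ matrices, *Adv. Math.* **19** (1976), 306–381.

[18] C. J. Rego, The compactified Jacobian, *Ann. Sci. École Norm. Sup.* **13** (1980), 211–223.

[19] Y. Toda, The Dolbeault geometric Langlands correspondence for type A groups beyond the elliptic locus, arXiv:2606.28878.

[20] F. Vaccarino, Symmetric product as moduli space of linear representations, arXiv:math/0608655.
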